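# Universal norms over deeply ramified fields: the question of Coates and Greenberg

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1996 Coates and Greenberg computed the Kummer image of an abelian variety over a deeply ramified extension $L$ of a $p$-adic field, and asked for the analogue for a general $p$-adic representation $V$. We prove that their description holds for every $V$ and every $L$, up to a group of corank at most $\dim V$. This bound is sharp. For $L$ Galois and $V$ de Rham we compute the error exactly. The proof constructs a Coleman map for an arbitrary deeply ramified extension and shows that the images of universal norms satisfy a differential equation.

## 1. Introduction

### 1.1. The question

Let $p$ be any prime, $K/\mathbf Q_p$ a finite extension, and $C=\mathbf C_p$, with $v(p)=1$. An algebraic extension $L/K$ is *deeply ramified* if its completion is perfectoid. Examples are the $p$-adic Lie extensions with infinite inertia group, the Kummer tower $K(\varpi^{1/p^\infty})$ of a uniformiser $\varpi$, and all their algebraic extensions.

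Let $V$ be a $p$-adic representation of $G_K$, let $T$ be a stable lattice, and put $A=V/T$. Dimensions are over $\mathbf Q_p$, and $\mathbf Q_p(1)$ has Hodge–Tate weight $1$. Put
$$t_V=\big((B_{\rm dR}/B_{\rm dR}^+)\otimes V\big)^{G_K}.$$
The fundamental exact sequence gives the Bloch–Kato exponential $\delta:L\otimes_Kt_V\to H^1(L,A)$. Its image is the Bloch–Kato group $H^1_e(L,A)$.

Let $V_0$ be the smallest subspace of $V$ with $t_V\subset (B_{\rm dR}/B^+_{\rm dR})\otimes V_0$. It is a subrepresentation, it is unchanged by finite extension of $K$, and $(V_0)_0=V_0$. If $V$ is de Rham, then $t_V=D_{\rm dR}(V)/\mathrm{Fil}^0$, and $V/V_0$ is the largest quotient of $V$ with all weights $\le0$.

Put $T_0=T\cap V_0$ and $A_0=V_0/T_0$. Then
$$H^1_e(L,A)\subset \operatorname{Im}\big(H^1(L,A_0)\to H^1(L,A)\big).\tag{1}$$
Let $Z_L(T)$ be the Pontryagin dual of the quotient of the two groups in (1).

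Coates and Greenberg proved that (1) is an equality when $L$ is deeply ramified and $T$ is the Tate module of an abelian variety. They asked whether an analogous description exists for general $V$ [CG, p. 131]. We follow the formulation in [P1].

### 1.2. Previous results

The following results are for de Rham $V$.

* For the cyclotomic extension, $Z_L(T)$ has finite rank. This is due to Berger [B1], extending work of Perrin-Riou [PR].
* Berger [B3] recently extended this computation to extensions containing the cyclotomic one. He also proved a twisted cyclotomic variant, which applies to Lubin–Tate extensions.
* For any deeply ramified $L$, Ponsinet [P1] proved that $Z_L(T)=0$ if all weights are $\le1$.
* Ponsinet [P2] extended this to weights $\le n$, provided $L$ is dense in $(B_{\rm dR}^+/t^n)^{G_L}$. For $n\ge2$ that hypothesis fails for every ramified $\mathbf Z_p$-extension [B2].

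These results leave open general ramified $\mathbf Z_p$-extensions, general Lie extensions, and non-Galois towers. For the anticyclotomic $\mathbf Z_p$-extension, an analogue of Berger's theorem was conjectured by Büyükboduk; see the account in [P2, §1.2].

### 1.3. New results

Throughout, $L/K$ is deeply ramified.

**Theorem A.** *For every $p$-adic representation $V$, the module $Z_L(T)$ is free over $\mathbf Z_p$ of rank at most $\dim V_0$.*

**Theorem B.** *Suppose that $L/K$ is Galois with group $\Gamma$, and put $Y=(V_0^*(1))^{G_L}$.*

1. *The rank of $Z_L(T)$ is at most $\dim Y$.*
2. *$Z_L(T)=0$ unless a Sylow $p$-subgroup of $\Gamma$ has an open subgroup isomorphic to $\mathbf Z_p$. In particular, (1) is an equality if $\Gamma$ is a $p$-adic Lie group of dimension $\ge2$.*
3. *If $\Gamma$ is a $p$-adic Lie group of dimension $1$ and $V$ is de Rham, the rank of $Z_L(T)$ equals the number of nonzero Hodge–Tate weights of $Y$, counted with multiplicity.*

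By part 3, the bound in Theorem A is attained for the cyclotomic extension and $V=\mathbf Q_p(2)^r$.

For non-Galois $L$ we do not determine the exact rank in general, but we prove the following.

**Theorem C.** *Let $V$ be de Rham. Then (1) is an equality in each of these cases.*

1. *Every nonzero quotient representation of $V_0$ has $1$ among its weights.*
2. *$V_0$ is irreducible under $G_L$ and has at least two positive weights, counted with multiplicity.*
3. *$L=K(\varpi^{1/p^\infty})$ for a compatible system of roots of a uniformiser $\varpi$.*

These theorems can be restated in terms of universal norms. For de Rham $V$, let $\mathrm{Fil}^1V$ be the largest subrepresentation with all weights $\ge1$. By Tate duality and [BK, Prop. 3.8],
$$Z_L(T^*(1))=\operatorname{coker}\Big(\varprojlim H^1(K',T\cap\mathrm{Fil}^1V)\to\varprojlim H^1_g(K',T)\Big),$$
where the limits are over finite subextensions $K'$ of $L$, under corestriction. Theorem A therefore extends the theorem of Perrin-Riou and Berger to all deeply ramified extensions, including the anticyclotomic one.

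For example, let $V$ be a critical twist of the representation of a newform of weight $\geq 2$ that is non-ordinary at $p$ and has level prime to $p$. Then $V_0=V$. Over any deeply ramified Galois extension $L$ with $V^*(1)^{G_L}=0$, we obtain $H^1_e(L,A)=H^1(L,A)$.

### 1.4. Method

Our method has a parallel in Lei's construction of Coleman maps over height one Lubin–Tate towers [L, §§2–3]. Lei pairs a norm-compatible class with exponentials of explicit elements, obtained by applying powers of $(1+X)\,d/dX$ to a power series and evaluating at torsion points. He then plays the vanishing of these pairings against a growth bound.

A general tower has no formal group, and so no invariant derivation. We use instead $p^m\,d/dE$, where $E$ is the Eisenstein polynomial of a high layer and $p^m$ is roughly its different. In an ultraproduct of the layers this becomes a derivation of a field. The vanishing of the pairings becomes a linear differential equation, and a computation modulo $p$ bounds the solutions that come from norm-compatible classes.

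Three ideas are borrowed. Logarithmic derivatives of norm-compatible systems are Coleman's. The description of algebraic numbers inside $B_{\rm dR}^+$ by differentials and Taylor expansions is due to Fontaine and Colmez [F, Co]. Proposition 3 adapts the classical Cartier operator proof that logarithmic forms are linearly independent.

## 2. Results that we quote

**(Q1) Perfectoid fields** [CG, Sch]. Let $L'$ be a finite extension of $L$. It is deeply ramified, its value group is $p$-divisible, and Frobenius is surjective on $\mathcal O_{L'}/p$. Also $\mathrm{cd}_pG_{L'}\le1$. Hence corestriction between such fields is surjective on $H^1$ of discrete $p$-primary modules.

**(Q2) Period rings** [F]. Write $t=\log[\varepsilon]$. The kernel of $\theta:A_{\inf}\to\mathcal O_C$ is generated by $([\varepsilon]-1)/([\varepsilon^{1/p}]-1)$. It is also generated by $E([\pi^\flat])$, for any uniformiser $\pi$ of a $p$-adic field with Eisenstein polynomial $E$. For $k\ge1$ there is an exact sequence of Banach representations
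$$0\to\mathbf Q_p\to P_k\to t^{-k}B_{\rm dR}^+/B_{\rm dR}^+\to0,\qquad P_k=t^{-k}(B_{\rm cris}^+)^{\varphi=p^k}.$$
We take $t^{-k}A_{\rm cris}^{\varphi=p^k}$ as the Galois-stable unit ball of $P_k$. The unit ball of $B_k=B_{\rm dR}^+/t^k$ is the image of $A_{\inf}$.

**(Q3) Sen's reciprocity law** [S1; K, §9.2]. Let $M/\mathbf Q_p$ be finite, with uniformiser $\pi$, and let $W$ be the Witt ring of its residue field. Suppose $M$ contains a primitive $p^N$-th root of unity $\zeta=h(\pi)$, with $h\in W[u]$. Let $x\in p^3\mathcal O_M$, and let $\kappa:G_M\to\mathbf Z/p^N$ be the Kummer character of $\exp x$ relative to $\zeta$. Let $\beta=\tilde\beta(\pi)$, where $\tilde\beta\in W[u]$ is a power of $u$ times a polynomial with unit constant term. Then
$$\kappa(\mathrm{rec}\,\beta)\equiv\pm\, p^{-N}\,\mathrm{Tr}_{M/\mathbf Q_p}\Big(x\,\frac{\zeta}{h'(\pi)}\,\frac{\tilde\beta'(\pi)}{\beta}\Big)\pmod{p^N}.$$
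The sign depends only on conventions.

The formula is stated in [K] for units $\beta$. The case $\beta=\pi$ follows from the case $\beta=1+\pi$. Indeed, by [K, §9.1], the symbols $\{\exp(p^2a\pi),\pi\}$ and $\{\exp(p^2a(1+\pi)),1+\pi\}$ are both the exponential of $a\,d\pi$, for $a\in\mathcal O_M$.

**(Q4) Sen's operator** [S2]. Let $X$ be Hodge–Tate, and let $\Theta$ act by $k$ on the weight $k$ part of $C\otimes X$. The Lie algebra of the image of inertia is the smallest $\mathbf Q_p$-subspace of $\mathrm{End}(X)$ whose $C$-span contains $\Theta$.

We also use the elementary fact that a $p$-adically separated $\mathbf Z_p$-submodule of a finite-dimensional $\mathbf Q_p$-vector space is finitely generated.

## 3. A Coleman map for any deeply ramified extension

### 3.1. Calculus in a local field

Let $M/\mathbf Q_p$ be finite, with residue field $\mathbf F$, Witt ring $W=W(\mathbf F)$ and uniformiser $\pi$. Let $E\in W[u]$ be the Eisenstein polynomial of $\pi$, of degree $e$. Put $\partial=u\,d/du$ and write
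$$\partial E=p^mw,\qquad w\in W[u]\setminus pW[u].$$
The polynomial $w$ involves only $u,\dots,u^e$, so the nonzero terms of $w(\pi)$ have distinct valuations. Hence
$$0\le v(w(\pi))\le1,\qquad m\ge v(\mathfrak D_{M/\mathbf Q_p})-1.\tag{2}$$

Define a $W[1/p]$-linear map $\partial_M:M\to M$ by $\partial_M(\pi^i)=i\pi^i$ for $0\le i<e$. Then $|\partial_Mx|\le|x|$. Division by $E$ shows that
$$\partial_M(f(\pi))\equiv(\partial f)(\pi)\pmod{p^m}\qquad(f\in W[u]).\tag{3}$$
So $\partial_M$ induces a derivation of $\mathcal O_M/p^m$. We obtain a homomorphism
$$\mathrm{dlog}:M^\times\to\mathcal O_M/p^m,\qquad \pi^a\beta_0\mapsto a+\partial_M\beta_0/\beta_0\quad(\beta_0\in\mathcal O_M^\times).$$
It extends to the $p$-adic completion of $M^\times$. If $m\ge1$, the image of $\mathrm{dlog}\,\beta$ in $\mathcal O_M/p=\mathbf F[u]/u^e$ is the truncation of $\partial G/G$ for some $G\in\mathbf F((u))^\times$.

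Finally, put $\tau_M(x)=\mathrm{Tr}_{M/\mathbf Q_p}\big(x/(\pi E'(\pi))\big)$. By Euler's formula, the trace of $\pi^i/E'(\pi)$ to $W[1/p]$ is $0$ for $0\le i\le e-2$ and is $1$ for $i=e-1$. Therefore
$$\tau_M(\pi\mathcal O_M)=\mathbf Z_p,\qquad\tau_M\circ\partial_M=0.\tag{4}$$

### 3.2. Norm-compatible systems

Choose finite Galois extensions $F_1\subset F_2\subset\cdots$ of $K$ with union $\overline K$ and with $\mu_p\subset F_1$. Put $L_0=L$ and $L_n=LF_n$, and let
$$U_n=H^1(L_n,\mathbf Q_p/\mathbf Z_p)^\vee.$$
By class field theory, an element $b\in U_n$ is a norm-compatible system $(b_M)$. Here $M$ runs over the finite extensions of $K$ in $L_n$, and $b_M$ lies in the $p$-adic completion of $M^\times$. For a character $\psi$ of $G_M$ we have $\langle b,\psi|_{G_{L_n}}\rangle=\psi(\mathrm{rec}\,b_M)$.

By (Q1), each $U_n$ is torsion-free, and the maps $U_n\to U_{n+1}$ dual to corestriction are injective modulo every $p^N$. Let $U$ be the $p$-adic completion of $\bigcup U_n$. It is torsion-free and separated, and $U/p^N=\bigcup U_n/p^N$. The group $G_L$ acts on $U$ and fixes $U_0$.

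**Lemma 1.** *There are finite extensions $M_n/K$, with $F_n\subset M_n\subset L_n$, that have the following property. If $b\in U_a\setminus pU_a$, then $v(\mathrm{dlog}\,b_{M_n})<1/n$ for all large $n$. The property persists if the $M_n$ are replaced by larger finite subextensions of $L_n$.*

*Proof.* We first show that every class in $L_n^\times/L_n^{\times p}$ is represented by some $1+x$ with $v(x)>\frac p{p-1}-\frac1n$. By (Q1) there is a representative with $s=v(x)\ge1$. If $s<p/(p-1)$, write $x=y^p(1+O(p))$. Then $(1+x)/(1+y)^p=1+x'$ with $v(x')\ge1+s/p$. Iterating proves the claim.

There are countably many pairs $(a,\psi)$ with $\psi\in H^1(L_a,\mathbf Z/p)$. Enumerate them. For each of the first $n$ pairs that has $a\le n$, choose $\psi_n\in H^1(L_n,\mathbf Z/p)$ with corestriction $\psi$. Write $\psi_n$ as the Kummer character of some $1-x$ with $v(x)>\frac p{p-1}-\frac1n$. Let $M_n$ contain $F_n$ and these finitely many $x$. By (2), its invariant $m$ tends to infinity with $n$.

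Given $b$, choose $\psi$ with $\langle b,\psi\rangle\ne0$, and take $n$ large. Let $\beta\in M_n^\times$ represent $b_{M_n}$ modulo $p$-th powers. Since $\langle b,\psi_n\rangle\neq0$, the Hilbert symbol $(\beta,1-x)$ of order $p$ in $M_n$ is nontrivial.

Suppose that $v(\mathrm{dlog}\,\beta)\ge1/n$. Compute in $\mathbf F[u]/u^{\lceil e/n\rceil}$. We find that $p$ divides the order of $\beta$ at $\pi$, and that the unit part of $\beta$ is a $p$-th power in this ring. So $\beta$ is a $p$-th power times some $1-y$ with $v(y)\ge1/n$.

Now $v(xy)>p/(p-1)$, so $1-xy$ is a $p$-th power. The Steinberg relation gives
$$1=\Big(\frac{x(1-y)}{1-xy},\frac{1-x}{1-xy}\Big)=(1-y,1-x)=(\beta,1-x),$$
a contradiction. ∎

### 3.3. The differential field

Fix such fields $M_n$ with uniformisers, and fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. We often drop the index $n$ from $M,\pi,E,m,w$. Define
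$$R=\Big\{\text{bounded sequences in }\prod M_n\Big\}\Big/\Big\{(x_n):\lim_{\mathcal U}|x_n|=0\Big\}.$$
This is a field, with absolute value $\lim_{\mathcal U}|x_n|$. It contains $C$: an element $c\in C$ is represented by any sequence $c_n\in F_n$ that converges to $c$.

Since $m\to\infty$, the maps $\partial_{M_n}$ induce a continuous $\mathbf Q_p$-linear derivation $\partial$ of $R$. It kills $\overline K$, which is algebraic over $\mathbf Q_p$, and hence it kills $C$. Let $\mathcal C=\ker\partial\supset C$ be its field of constants.

By (2), the elements $w(\pi)$ define an element $w\in R^\times$. Put
$$\nabla=w^{-1}\partial.$$
We use the same symbol for the operator $w^{-1}\partial$ on $W[u,1/w]$. By (3), the two uses are compatible under evaluation at $\pi$.

By (4), $\tau=\lim_{\mathcal U}\tau_{M_n}$ is a nonzero $\mathbf Q_p$-linear map $R\to\mathbf Q_p$ with $\tau\circ\partial=0$.

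**Lemma 2.** *Let $g\in R$ and $j\geq0$. If $\tau(g\,\nabla^jf)=0$ for all $f\in R$, then $\nabla^j(g/w)=0$.*

*Proof.* The pairing $(a,b)\mapsto\tau(wab)$ is nondegenerate, because $R$ is a field and $\tau\ne0$. The operator $\nabla$ is skew-adjoint for it, because $\tau(\partial(ab))=0$. ∎

### 3.4. The Coleman map

For $b\in U$, choose $b^{(n)}\in U_n$ converging $p$-adically to $b$, and put
$$\mathrm{Col}(b)=\big(\mathrm{dlog}\,b^{(n)}_{M_n}\big)_n\in R.$$
This is independent of the approximating sequence and of the lifts to $\mathcal O_{M_n}$, and it is $\mathbf Z_p$-linear in $b$. Extend it $\mathcal C$-linearly to $\mathcal C\otimes_{\mathbf Z_p}U$.

**Proposition 3.** *The map $\mathrm{Col}:\mathcal C\otimes_{\mathbf Z_p}U\to R/\partial R$ is injective.*

*Proof.* The saturation of a finitely generated submodule of $U$ is finitely generated. So a nonzero element of the kernel gives a relation
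$$\sum_{a=1}^r\lambda_a\,\mathrm{Col}(b_a)=\partial f,$$
where the $b_a$ are linearly independent in $U/p$ and the $\lambda_a\in\mathcal C$ are not all zero.

Choose representing sequences. One of the $\lambda_a$ has the largest absolute value for $\mathcal U$-almost all $n$. After dividing by it, we may assume that all $\lambda_a$ are represented by integral sequences and that $\lambda_1=1$. Choose an integer $c\ge0$ such that $p^cf$ is represented by an integral sequence.

Write $g_a=\mathrm{dlog}\,b^{(n)}_{a,M_n}$. For $\mathcal U$-almost all $n$, the $n$-th components satisfy:

* (i) $\sum\lambda_ag_a\equiv\partial_Mf\pmod p$;
* (ii) $\partial_M\lambda_a\equiv0\pmod{p^{c+r}}$ for every $a$;
* (iii) every nontrivial $\mathbf F_p$-linear combination of the $g_a$ in $\mathcal O_M/p$ has valuation $<p^{-(c+r+1)}$.

Property (iii) is Lemma 1. Fix one such $n$ and work in $\mathcal O_M/p=\mathbf F[u]/u^e$.

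By (ii), each $\lambda_a$ involves only monomials $u^i$ with $p^{c+r}\mid i$. Since $p^cf$ is integral, the reduction of $\partial_Mf$ involves no monomial $u^i$ with $p^{c+1}\mid i$.

Let $\Pi_s$ be the projection that keeps the monomials $u^i$ with $p^s\mid i$. The coefficients of a logarithmic derivative $\partial G/G=\sum\gamma_iu^i$ satisfy $\gamma_{pi}=\gamma_i^p$. One checks this for constants, for $u$, and for the series $1-xu^l$, which together generate $\mathbf F((u))^\times$ topologically. Hence $\Pi_sg_a=g_a^{p^s}$.

Applying $\Pi_s$ to (i) therefore gives
$$\sum_a\lambda_ag_a^{p^s}=0\qquad(c+1\le s\le c+r).$$
As $\lambda_1=1$, the determinant of the matrix $(g_a^{p^s})$ vanishes in $\mathcal O_M/p$.

By Moore's determinant formula, this determinant is the $p^{c+1}$-th power of a product of $(p^r-1)/(p-1)$ nontrivial $\mathbf F_p$-linear combinations of the $g_a$. By (iii) it has valuation $<1$, so it is nonzero in $\mathcal O_M/p$. This is a contradiction. ∎

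Define
$$S=\{s\in C\otimes_{\mathbf Z_p}U:\ \mathrm{Col}(s)\in\mathcal Cw\}.$$
Elements of $C\otimes U$ that are independent over $C$ remain independent over $\mathcal C$. So Proposition 3 gives
$$\dim_CS\le1.\tag{5}$$

## 4. The differential equation of a universal norm

Let $z\in H^1(L,A)^\vee$. We attach to it a map $\hat z:T\to U$.

Given $N$, take $n$ such that $G_{F_n}$ acts trivially on $T/p^N$. For $\mathbf e\in T$, define $\hat z(\mathbf e)\bmod p^N\in U_n/p^N$ by
$$\langle\hat z(\mathbf e),\psi\rangle=z\big(\mathrm{cor}_{L_n/L}(\psi\otimes\mathbf e)\big),\qquad\psi\in H^1(L_n,p^{-N}\mathbf Z/\mathbf Z).\tag{6}$$
These elements are compatible as $n$ and $N$ vary. The resulting map is $\mathbf Z_p$-linear and $G_L$-equivariant. We extend it linearly to $V$ and to $C\otimes V$.

For a subrepresentation $V'\subset V$ with image $A'\subset A$, we have
$$\hat z(V')=0\iff z\text{ kills the image of }H^1(L,A').\tag{7}$$
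Indeed, the classes $\psi\otimes\mathbf e$ with $\mathbf e\in T\cap V'$ generate $H^1(L_n,A'[p^N])$, and corestriction maps this group onto $H^1(L,A'[p^N])$.

A nonzero $d\in t_V$ has an *order* $k\ge1$, the least integer with $t^kd=0$. Its *leading term* is $\bar d=\theta(t^k\tilde d)\in C\otimes V$, where $\tilde d\in B_{\rm dR}\otimes V$ is any lift of $d$. The vector $\bar d$ is nonzero and spans a $G_K$-stable line.

**Proposition 4.** *Let $d\in t_V$ have order $k$, and suppose that $z(\delta(yd))=0$ for all $y\in L$. Then $g=\mathrm{Col}(\hat z(\bar d))$ satisfies*
$$\nabla^{k-1}(g/w)=0.$$

*Proof.* Corestriction commutes with $\delta$, and is the trace in degree zero. So
$$z\big(\mathrm{cor}_{L_n/L}\,\delta(yd)\big)=0\qquad(y\in L_n).\tag{8}$$

Put $j=k-1$. Fix a basis $(\mathbf e_a)$ of $T$ and write $\bar d=\sum c_a\mathbf e_a$. After scaling $d$ we may assume $c_a\in p^{3k}\mathcal O_C$. Choose $c_{a,n}\in p^{3k}\mathcal O_{F_n}$ converging to $c_a$.

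Choose $N=N_n\to\infty$ such that $F_n$ contains $\zeta=\theta([\varepsilon^{1/p^N}])$ and $G_{F_n}$ acts trivially on $T/p^N$. Let $\beta_a\in\mathcal O_M\setminus\{0\}$ represent the $M$-component of $\hat z(\mathbf e_a)\bmod p^N$. Then $g$ is represented by the sequence $\sum_ac_{a,n}\,\mathrm{dlog}\,\beta_a$.

For each $n$, map $W[u]$ to $A_{\inf}$ by $u\mapsto[\pi^\flat]$. All limits below are as $n\to\infty$, and we may ignore finitely many $n$.

**Step 1: the period $\theta(t/E)$ is a constant.** Choose $h\in W[u]$ with $h(\pi)=\zeta$. Write $h^{p^N}-1=EQ$ with $Q\in W[u]$, and put $q=Q(\pi)$.

In $A_{\inf}$ we have $h\equiv[\varepsilon^{1/p^N}]\pmod E$. Hence $h^{p^N}\equiv[\varepsilon]\pmod{(p^NE,E^2)}$, and so
$$q\equiv\theta\big(([\varepsilon]-1)/E\big)=\theta(t/E)\pmod{p^N}.\tag{9}$$
By (Q2), the right side has valuation $1/(p-1)$. So does $q$.

Differentiating the definition of $Q$ gives
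$$p^Nh^{p^N-1}\partial h=Q\,\partial E+E\,\partial Q.$$
Since $E$ is monic, $\partial Q\equiv0\pmod{p^{\min(m,N)}}$. Thus the elements $q$ define an element $q\in\mathcal C^\times$. Evaluating the same identity at $\pi$ gives
$$\frac{\zeta}{p^Nh'(\pi)}=\frac1{qE'(\pi)}.\tag{10}$$

**Step 2: test elements.** Take any sequence of polynomials $f=f_n\in W[u]$. On the local ring $W[1/p][u]_{(E)}$, the derivation $D=p^{-m}\nabla$ satisfies $DE=1$. The map
$$f\mapsto\sum_{i=0}^{j}\frac{(-E)^i}{i!}D^if\pmod{E^k}$$
is a $W[1/p]$-algebra homomorphism, kills $E$, and is the identity modulo $E$. It therefore induces a $W[1/p]$-algebra map $M\to B_k$ lifting the inclusion $M\subset C$. By Hensel's lemma this is the canonical embedding.

Consequently the element $y=(-1)^jj!\,p^{jm}f(\pi)\in M$ satisfies, in $B_k$,
$$y=\sum_{i=0}^j(-1)^{j-i}\frac{j!}{i!}\,p^{(j-i)m}E^i\nabla^if.$$

The elements $E^i\nabla^if$ are bounded in $B_k$, uniformly in $n$. To see this, note that $\nabla^if\in w^{-2i}W[u]$. By (2) we have $p\in(w,E)A_{\inf}$. Hence $p^k\in(w,E^k)A_{\inf}$, so $p^k/w$ lies in the unit ball of $B_k$.

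Since $m\to\infty$, it follows that $y-E^j\nabla^jf\to0$ in $B_k$. Moreover $E^j\nabla^jf=t^j\,\theta(E/t)^j\,(\nabla^jf)(\pi)$ in $B_k$. Put
$$x_a=q^{-j}(\nabla^jf)(\pi)\,c_{a,n}\in p^3\mathcal O_M.$$
Using (9), we obtain
$$yd-t^{-1}\sum_ax_a\mathbf e_a\longrightarrow0\quad\text{in }(t^{-k}B_{\rm dR}^+/B_{\rm dR}^+)\otimes V.\tag{11}$$

**Step 3: their exponentials.** Let $\alpha_a=\exp x_a$. Choose a compatible system $\alpha_a^\flat$ of $p$-power roots, with Kummer cocycle $\kappa_a:G_M\to\mathbf Z_p$. The element $\eta_a=t^{-1}\log[\alpha_a^\flat]$ lies in the unit ball of $P_k$ and lifts $t^{-1}x_a$.

By (11) and the open mapping theorem, $yd$ has a lift $\tilde y\in P_k\otimes V$ such that $\tilde y-\sum\eta_a\mathbf e_a\to0$.

For $\sigma\in G_M$ we have $\sigma\log[\alpha_a^\flat]=\log[\alpha_a^\flat]+\kappa_a(\sigma)t$. Also $\sigma$ acts trivially on $\mu_{p^N}$ and on $T/p^N$. Therefore
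$$(\sigma-1)\tilde y-\sum_a\kappa_a(\sigma)\mathbf e_a\longrightarrow0,$$
uniformly in $\sigma\in G_M$.

Both terms lie in the finite-dimensional subspace $V$ of $P_k\otimes V$. So there are integers $N'\le N$, tending to infinity, such that their difference lies in $p^{N'}T$ for all $\sigma$. This gives
$$\delta(p^{-N'}yd)=\sum_a(p^{-N'}\kappa_a)\otimes\mathbf e_a\quad\text{in }H^1(L_n,A).$$
By (6) and (8),
$$\sum_a\kappa_a(\mathrm{rec}\,\beta_a)\equiv0\pmod{p^{N'}}.$$

**Step 4: reciprocity.** By (Q3) and (10), the last congruence implies
$$\sum_a\tau_M\big(q^{-1}x_a\,\mathrm{dlog}\,\beta_a\big)\longrightarrow0.$$
In $R$ this reads $\tau(q^{-k}g\,\nabla^jf)=0$. It holds for every $f$ represented by an integral sequence, and hence for all $f\in R$. Since $q\in\mathcal C^\times$, we can remove the factor $q^{-k}$ by replacing $f$ with $q^kf$. Lemma 2 completes the proof. ∎

The order of this equation depends on $k$. Proposition 3 reduces it to first order.

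**Corollary 5.** *Under the hypotheses of Proposition 4, $\hat z(\bar d)\in S$. If $k=1$, then $\hat z(\bar d)=0$.*

*Proof.* If $k=1$, then $g=0$, and Proposition 3 gives $\hat z(\bar d)=0$.

In general, put $G=g/w$ and suppose that $\nabla G\ne0$. Let $i\ge1$ be maximal with $\nabla^iG\ne0$. Then $x=\nabla^{i-1}G/\nabla^iG$ satisfies $\nabla x=1$. By induction, every element killed by a power of $\nabla$ lies in $\mathcal C[x]$.

We are in characteristic zero, so $G=\nabla f$ for some $f\in\mathcal C[x]$. That is, $g=\partial f$. Proposition 3 now gives $\hat z(\bar d)=0$, so $G=0$, a contradiction. Hence $G\in\mathcal C$. ∎

## 5. Proof of Theorem A

Define the *envelope* of a subset of $C\otimes V$ to be the smallest $\mathbf Q_p$-subspace of $V$ whose $C$-span contains it. The envelope of a $G_K$-stable subset is a subrepresentation. If the $C$-linear extension of a $\mathbf Q_p$-linear map kills a subset, then the map kills its envelope.

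By (5), there is a $\mathbf Q_p$-linear form $\ell$ on $U[1/p]$ whose $C$-linear extension is injective on $S$.

**Claim.** *If $z\in H^1(L,A)^\vee$ kills $H^1_e(L,A)$ and $\ell\circ\hat z$ vanishes on $V_0$, then $\hat z(V_0)=0$.*

Let $V'$ be the largest $G_K$-subrepresentation of $V_0$ killed by $\hat z$, and suppose $V'\ne V_0$. By (Q1), the map $H^1(L,A)\to H^1(L,A/A')$ is surjective. By (7), $z$ factors through it. The map attached to the resulting functional is the one induced by $\hat z$ on $V/V'$.

By the definition of $V_0$, some $d\in t_V$ has nonzero image $d'\in t_{V/V'}$. Its leading term $\bar d'$ lies in $C\otimes(V_0/V')$. Corollary 5, applied to $V/V'$ and $d'$, gives $\hat z(\bar d')\in S$. Since $\ell$ kills this element, it is zero.

So $\hat z$ kills the envelope of $\bar d'$, which is a nonzero subrepresentation of $V_0/V'$. This contradicts the maximality of $V'$ and proves the claim.

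By (7), $Z_L(T)$ is the group of those $z$ that kill $H^1_e(L,A)$, modulo those with $\hat z(V_0)=0$. The claim shows that
$$Z_L(T)\to V_0^*,\qquad z\mapsto\ell\circ\hat z|_{V_0},$$
is injective. The module $Z_L(T)$ is pro-$p$, hence $p$-adically separated. It is therefore free of rank at most $\dim V_0$. ∎

## 6. Proof of Theorem B

Put $T^\dagger=T_0^*(1)$, $Y_T=(T^\dagger)^{G_L}$ and $Z=Z_L(T_0)$. The group $H^1_e(L,A_0)$ maps onto $H^1_e(L,A)$, so
$$Z_L(T)=\ker\big(Z\to H^0(L,A/A_0)^\vee\big).\tag{12}$$
By Tate duality, $Z$ is a $\Gamma$-stable submodule of $\varprojlim H^1(K',T^\dagger)$. It is saturated, because $H^1_e(L,A_0)$ is divisible. By Theorem A it is finitely generated over $\mathbf Z_p$.

### The elements of $Z$ are inflated from $\Gamma$

Let $z=(z_{K'})\in Z$ and $N\ge1$. For $K'$ large and Galois over $K$, the group $\mathrm{Gal}(L/K')$ acts trivially on the finite group $Z/p^N$. By (Q1) there is a finite Galois extension $K''/K'$ in $L$ of degree divisible by $p^N$. Then
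$$\mathrm{res}_{K''}z_{K'}=\sum_{\sigma\in\mathrm{Gal}(K''/K')}\sigma z_{K''}\equiv[K'':K']\,z_{K''}\equiv0\pmod{p^N}.$$

So $z_{K'}$ vanishes in $H^1(L,T^\dagger/p^N)$. The same holds for every subfield of $K'$, since the restriction to $L$ of its class is a sum of conjugates of $\mathrm{res}_Lz_{K'}$. As $N$ is arbitrary, every $z_{K'}$ vanishes in $H^1(L,T^\dagger)=\varprojlim_N H^1(L,T^\dagger/p^N)$. Inflation–restriction gives
$$Z\subset\varprojlim_{\Gamma'}H^1(\Gamma',Y_T),\tag{13}$$
where $\Gamma'$ runs over the open subgroups of $\Gamma$.

Since $Z$ is saturated, $Z/p$ injects into $\varprojlim H^1(K',T^\dagger/p)$. This injection factors through inflation, so
$$Z/p\hookrightarrow\varprojlim_{\Gamma'}H^1(\Gamma',Y_T/p).\tag{14}$$

### Parts 1 and 2

Suppose $Z\ne0$. Choose an open subgroup $\Gamma_1$ that acts trivially on $Z/p$ and on $Y_T/p$, and at which some element of $Z/p$ has a nonzero component in (14).

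Compose the components of that element with a suitable linear form on $Y_T/p$. We obtain nonzero homomorphisms $f_{\Gamma'}:\Gamma'\to\mathbf F_p$ for all open $\Gamma'\subset\Gamma_1$, compatible under corestriction. If $\Gamma'$ is normal in $\Gamma_1$, then $f_{\Gamma'}$ is invariant under conjugation by $\Gamma_1$.

Let $\Gamma''$ be open and normal in $\Gamma_1$, and let $\Gamma'/\Gamma''$ be a Sylow $p$-subgroup of $\Gamma_1/\Gamma''$. Choose $x\in\Gamma'$ with $f_{\Gamma'}(x)\ne0$, and let $o$ be its order modulo $\Gamma''$. The formula for the transfer gives
$$0\ne f_{\Gamma'}(x)=\frac{[\Gamma':\Gamma'']}{o}\,f_{\Gamma''}(x^o).$$
So $o=[\Gamma':\Gamma'']$, and $\Gamma'/\Gamma''$ is cyclic.

It follows that a Sylow $p$-subgroup of $\Gamma_1$ is procyclic. It is infinite by (Q1), hence isomorphic to $\mathbf Z_p$. With (12), this proves part 2.

It also follows that $\dim_{\mathbf F_p}\mathrm{Hom}(\Gamma',Y_T/p)\le\dim Y$ for every open $\Gamma'\subset\Gamma_1$. Now (12) and (14) prove part 1.

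### Part 3

After replacing $K$ by a finite subextension of $L$, we may assume $\Gamma\simeq\mathbf Z_p$, with generator $\gamma$. The inertia subgroup is open in $\Gamma$. By (Q4), on any Hodge–Tate representation that factors through $\Gamma$, the operator $\Theta$ is a nonzero multiple of $\log\gamma$. In particular $\log\gamma$ is semisimple there.

Write $Y=Y^0\oplus Y'$, where $Y^0$ and $Y'$ are the kernel and image of $\log\gamma$. Then $\dim Y'$ is the number of nonzero weights of $Y$. Enlarging $K$ again, assume that $\Gamma$ acts trivially on $Y^0$.

Evaluating cocycles at $\gamma^{p^n}$ identifies the right side of (13) with
$$\varprojlim Y_T/(\gamma^{p^n}-1)Y_T=Y_T.$$
By [BK, Prop. 3.8], an element $y\in Y_T$ belongs to $Z$ exactly when its classes in the groups $H^1(K',V_0^*(1))$ all define de Rham extensions. There are two cases.

* If $y\in Y'$, all these classes vanish, because $\gamma^{p^n}-1$ is invertible on $Y'$.
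* If $y\notin Y'$, then $\log\gamma$ is not semisimple on the associated extension of $\mathbf Q_p$ by $Y$, so that extension is not Hodge–Tate. It is a subrepresentation of the associated extension of $\mathbf Q_p$ by $V_0^*(1)$, which is therefore not de Rham.

Hence $Z[1/p]\simeq Y'$ as representations of $\Gamma$.

After inverting $p$, the map in (12) becomes a $\Gamma$-map $Y'\to((V/V_0)^{G_L})^*$. The target has weights $\ge0$. Since $Y'$ is semisimple with nonzero weights, the image is isomorphic to a subrepresentation of $V_0^*(1)$ with all weights $\ge1$. Such a subrepresentation is zero, because $V_0$ has no nonzero quotient with all weights $\le0$. So $Z_L(T)$ has rank $\dim Y'$. ∎

## 7. Proof of Theorem C

Let $z$ kill $H^1_e(L,A)$. By (7), we must show that $\hat z(V_0)=0$.

Since $V$ is de Rham, the leading terms of the elements of $t_V$ of order $k$ span the weight $k$ part of $C\otimes V$. Let $V_C^+$ be the sum of these parts for $k\ge1$. Its envelope is $V_0$. By Corollary 5, $\hat z(V_C^+)\subset S$, and $\hat z$ kills the weight $1$ part.

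**Case 1.** The map $\hat z$ kills the envelope $V_1\subset V_0$ of the weight $1$ part. The quotient $V_0/V_1$ does not have $1$ as a weight, so it is zero.

**Case 2.** The kernel of $\hat z|_{V_0}$ is $G_L$-stable. It is nonzero, because $\dim_CV_C^+\ge2>\dim_CS$. So it is all of $V_0$.

**Case 3.** Let $\varpi_i=\varpi^{1/p^i}$. The elements $-\varpi_i$ are norm-compatible and define a nonzero element $b\in U_0$. We first show that $S=Cb$.

By Lemma 1 we may take $M_n=F_n(\varpi_i)$, where $i=i(n)\to\infty$ is so large that $[M_n:K(\varpi_i)]=[L_n:L]$. Then $b_{M_n}=-\varpi_i$. The different of $K(\varpi_i)/K$ has valuation at least $i$, so $m\ge i-1$ by (2).

Write $\varpi_i=h(\pi)$, where $h\in W[u]$ is a power of $u$ times a polynomial with unit constant term. Let $P$ be the Eisenstein polynomial of $\varpi$ over the maximal unramified subfield of $K$, and write $P(h^{p^i})=EQ$. Applying $\partial$, as in Step 1 of Proposition 4, gives $\partial Q\equiv0\pmod{p^{\min(i,m)}}$ and
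$$\varpi P'(\varpi)\,\frac{(\partial h)(\pi)}{h(\pi)}=p^{m-i}Q(\pi)\,w(\pi).$$
The sequence $p^{m-i}Q(\pi)$ is bounded and defines an element of $\mathcal C$. Thus $\mathrm{Col}(b)\in\mathcal Cw$, and $S=Cb$ by (5).

It follows that $\hat z(V_0)\subset\mathbf Q_pb$. So $\hat z|_{V_0}=\phi\cdot b$ for some $\phi\in V_0^*$. The form $\phi$ is $G_L$-invariant, because $\hat z$ is equivariant and $G_L$ fixes $b$. It remains to show that $\phi=0$.

Let $X\subset V_0^*$ be the span of the $G_K$-orbit of $\phi$. The action on $X$ factors through $\mathrm{Gal}(L(\mu_{p^\infty})/K)$. The Lie algebra of this group has a basis $\mathsf a,\mathsf n$ with $[\mathsf a,\mathsf n]=\mathsf n$. Here $\mathsf a$ spans the Lie algebra of $\mathrm{Gal}(L(\mu_{p^\infty})/L)$ and acts by $1$ on $\mathbf Q_p(1)$. The operator $\mathsf n$ is nilpotent on $X$, and
$$\mathsf a+c\mathsf n=e^{-c\mathsf n}\,\mathsf a\,e^{c\mathsf n}\qquad(c\in C).$$

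Each conjugate of $\phi$ is killed by some $\mathsf a+c\mathsf n$ with $c\in\mathbf Q_p$, and so lies in $e^{-c\mathsf n}\ker\mathsf a$. Since $\mathsf n$ raises eigenvalues of $\mathsf a$ by $1$, all eigenvalues of $\mathsf a$ on $X$ are integers $\ge0$.

By (Q4) applied to $X\oplus\mathbf Q_p(1)$, we have $\Theta=\mathsf a+c\mathsf n$ for some $c\in C$. So $X$ has weights $\ge0$. Then $X^*$ is a quotient of $V_0$ with all weights $\le0$, hence is zero. Thus $\phi=0$. ∎

## References

[B1] L. Berger, *Représentations de de Rham et normes universelles*, Bull. Soc. Math. France 133 (2005).

[B2] L. Berger, *Kähler differentials and $\mathbf Z_p$-extensions*, arXiv:2304.09739.

[B3] L. Berger, *Universal norms and de Rham representations*, arXiv:2609.09862.

[BK] S. Bloch and K. Kato, *$L$-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I, Birkhäuser, 1990.

[CG] J. Coates and R. Greenberg, *Kummer theory for abelian varieties over local fields*, Invent. Math. 124 (1996).

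[Co] P. Colmez, *Une construction de $\mathbf B_{\rm dR}^+$*, Rend. Semin. Mat. Univ. Padova 128 (2012).

[F] J.-M. Fontaine, *Le corps des périodes $p$-adiques*, Astérisque 223 (1994).

[K] M. Kurihara, *Exponential maps and explicit formulas*, in Invitation to higher local fields, Geom. Topol. Monogr. 3 (2000), 91–94. Proofs appear in J. reine angew. Math. 498 (1998), 201–221.

[L] A. Lei, *Coleman maps for modular forms at supersingular primes over Lubin–Tate extensions*, arXiv:0908.0091.

[P1] G. Ponsinet, *Universal norms and the Fargues–Fontaine curve*, arXiv:2010.02292.

[P2] G. Ponsinet, *Bloch–Kato groups over perfectoid fields and Galois theory of $p$-adic periods*, arXiv:2412.00227.

[PR] B. Perrin-Riou, *Représentations $p$-adiques et normes universelles I. Le cas cristallin*, J. Amer. Math. Soc. 13 (2000).

[S1] S. Sen, *On explicit reciprocity laws*, J. reine angew. Math. 313 (1980), 1–26.

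[S2] S. Sen, *Lie algebras of Galois groups arising from Hodge–Tate modules*, Ann. of Math. 97 (1973).

[Sch] P. Scholze, *Perfectoid spaces*, Publ. Math. IHÉS 116 (2012).
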